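\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title{A short proof of the scatteredness of the Longobardi--Zanella polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\cC}{{\mathcal C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Fq}{\F_q}
\newcommand{\Fqn}{\F_{q^n}}
\newcommand{\Fqt}{\F_{q^t}}
\newcommand{\bz}{\mathbf z}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\N}{N}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\maketitle

\begin{abstract}
Longobardi and Zanella determined which functional powers $f(x)$ of the polynomial $\frac12(x^q+x^{q^{t-1}}-x^{q^{t+1}}+x^{q^{2t-1}})\in\F_{q^{2t}}[x]$, $q$ odd, are scattered. A short proof of their necessary and sufficient condition is given. More precisely, one of the two components of $xf(y)-yf(x)$ over $\Fqt$ is shown to have the form $\Delta^{q^k}-\Delta$, where $\Delta$ is a determinant of order two. This forces $\Delta=0$, and then the other component factorizes. The same argument gives maximum scattered subspaces of $\F_{q^{2t}}^2$ for any $q>2$.
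\end{abstract}

\section{Introduction and preliminaries}

Let $q$ be a prime power. A \emph{$q$-polynomial} $f(x)=\sum_ic_ix^{q^i}\in\Fqn[x]$ will be identified with the $\Fq$-linear map that it induces on $\Fqn$. It is \emph{scattered} if, for $x,y\in\Fqn^*$,
\begin{equation}\label{e:scattered}
xf(y)-yf(x)=0\quad\Longrightarrow\quad y\in\Fq\,x.
\end{equation}
In other words, no polynomial $f(x)+mx$, $m\in\Fqn$, has more than $q$ roots in $\Fqn$. An $n$-dimensional $\Fq$-subspace of $\Fqn^2$ is \emph{maximum scattered} if any two of its vectors that are dependent over $\Fqn$ are dependent over $\Fq$. Thus \eqref{e:scattered} says that $U_f=\{(x,f(x))\colon x\in\Fqn\}$ is maximum scattered. Such subspaces define the maximum scattered linear sets of $\PG(1,q^n)$ and, as Sheekey observed in \cite{Sh}, they also give maximum rank distance codes (MRD-codes).

The classical examples are the monomials of Blokhuis and Lavrauw \cite{BL} and the binomials of Lunardon and Polverino \cite{LP,Sh}. A third family existing for infinitely many $n$ was found by Longobardi and Zanella \cite{LZ}, who extended an example with $n=6$ from \cite{ZZ,BZZ}. For $q$ odd and $n=2t\ge6$ they considered
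\begin{equation}\label{e:psi}
\psi(x)=\frac12\bigl(x^q+x^{q^{t-1}}-x^{q^{t+1}}+x^{q^{2t-1}}\bigr)\in\Fqn[x],
\end{equation}
and their main result \cite[Theorem 2.4]{LZ} decides when the $k$-fold composition $\psi^{(k)}(x)$ of $\psi(x)$ with itself is scattered. The family was later enlarged in \cite{LMTZ,NSZ,SZZ,GGLT}.

The proof in \cite{LZ} starts from the equation $\psi^{(k)}(\rho x)=\rho\psi^{(k)}(x)$. Both $\rho$ and $x$ are split according to the decomposition $\Fqn=\Fqt\oplus W$, where $W$ is the kernel of the trace over $\Fqt$. The outcome is a linear system in $r$ and $r^{q^k}$, $r$ being the component of $\rho$ in $W$. This system is discussed in three cases, by means of Cramer's rule and of extractions of roots. The proofs in \cite{LMTZ,SZZ,GGLT} follow the same scheme, while the one in \cite{NSZ} is a reduction to \cite{LZ,LMTZ}.

In this note the ratio $\rho=y/x$ is never introduced. The alternating expression in \eqref{e:scattered} is expanded instead, in coordinates adapted to $\psi^{(k)}(x)$, so that there is no system to be solved. That expression is a standard tool (see e.g.\ \cite{BZ}). The decomposition $\Fqt\oplus W$, the action of $\psi(x)$ on its summands, and the role of the equation $z^{q^k+1}=1$ in $W$ are all due to \cite{LZ}. The contribution here is the identity \eqref{e:identity} and the way it is used.

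The note has three more sections. Section \ref{s:proof} contains the whole proof of the theorem of Longobardi and Zanella, and it depends on no result from the literature. In Section \ref{s:semilinear} the argument is restated in terms of semilinear maps, in any characteristic. The last section records the consequence for MRD-codes.

\section{\texorpdfstring{The scattered powers of $\psi(x)$}{The scattered powers of psi(x)}}\label{s:proof}

In this section $q$ is odd, $t\ge3$, $n=2t$, and
\[
W=\{x\in\Fqn\colon x^{q^t}=-x\}.
\]
Since $\Fqt$ and $W$ are the eigenspaces of the involutory automorphism $x\mapsto x^{q^t}$, one has $\Fqn=\Fqt\oplus W$, and $x\mapsto x^q$ maps each summand onto itself. For the same reason, the product and the quotient of two nonzero elements of $\Fqt\cup W$ lie in $\Fqt$ if the elements belong to the same summand, and in $W$ otherwise.

Fix $k\ge1$ and put $\sigma=q^k$, $f=\psi^{(k)}$. By \eqref{e:psi}, $\psi(a)=a^{q^{t-1}}$ for $a\in\Fqt$ and $\psi(w)=w^q$ for $w\in W$. So $\psi$ acts as $x\mapsto x^q$ on $W$, and as the inverse of that map on $\Fqt$. Therefore
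\begin{equation}\label{e:action}
f(a^\sigma+w)=a+w^\sigma\qquad\mbox{for all }a\in\Fqt,\ w\in W.
\end{equation}
Note that any element of $\Fqn$ can be written in exactly one way as $a^\sigma+w$.

\begin{proposition}\label{p:identity}
Let $x=a^\sigma+w$ and $y=b^\sigma+v$, with $a,b\in\Fqt$ and $w,v\in W$, and let $\Delta=av-bw\in W$. Then
\begin{equation}\label{e:identity}
xf(y)-yf(x)=\underbrace{a^\sigma b-ab^\sigma+wv^\sigma-w^\sigma v}_{\in\,\Fqt}
\ +\ \underbrace{\Delta^\sigma-\Delta}_{\in\,W}.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{e:action} the left hand side is $(a^\sigma+w)(b+v^\sigma)-(b^\sigma+v)(a+w^\sigma)$. Four of its eight terms are displayed in \eqref{e:identity}. The others add up to $a^\sigma v^\sigma-b^\sigma w^\sigma-av+bw=\Delta^\sigma-\Delta$.
\end{proof}

\begin{theorem}[{\cite[Theorem 2.4]{LZ}}]\label{t:main}
Let $q$ be odd, $t\ge3$ and $1\le k<2t$. Then $\psi^{(k)}(x)\in\F_{q^{2t}}[x]$ is scattered if and only if either
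\begin{itemize}
\item[$(i)$] $t$ is even and $\gcd(k,t)=1$, or
\item[$(ii)$] $t$ is odd, $\gcd(k,2t)=1$ and $q\equiv1\pmod4$.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Sufficiency.} In both $(i)$ and $(ii)$, $\gcd(k,n)=1$; so $k$ is odd and the fixed field of $x\mapsto x^\sigma$ in $\Fqn$ is $\Fq$. Assume $xf(y)-yf(x)=0$ and $x\neq0$, with the notation of Proposition \ref{p:identity}. Then both components in \eqref{e:identity} vanish.

The second one gives $\Delta\in\Fq\cap W=\{0\}$, that is, $av=bw$. Hence
\[
b=\lambda a,\qquad v=\lambda w\qquad\mbox{for some }\lambda\in\Fqt
\]
(take $\lambda=b/a$ or $\lambda=v/w$, whichever is defined). The first component now reads
\begin{equation}\label{e:factor}
(\lambda-\lambda^\sigma)(a^{\sigma+1}-w^{\sigma+1})=0.
\end{equation}
Suppose $a^{\sigma+1}=w^{\sigma+1}$. Then $a$ and $w$ are both nonzero, and $z=w/a\in W$ satisfies $z^\sigma=z^{-1}$. Since $k$ is odd,
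\[
-z=z^{\sigma^t}=z^{(-1)^t}.
\]
In case $(i)$ this says $-z=z$. In case $(ii)$ it says $z^2=-1$, whence $z\in\Fq\cap W$ because $q\equiv1\pmod4$. Either way $z=0$, a contradiction. So \eqref{e:factor} implies $\lambda\in\Fq$, and $y=\lambda x$.

\emph{Necessity.} Assume $d=\gcd(k,n)>1$. Any $x\in\F_{q^d}$ satisfies $x^\sigma=x$, hence so do its components in $\Fqt$ and $W$, and $f(x)=x$ by \eqref{e:action}. Thus $f(x)-x$ has at least $q^d>q$ roots, and $f$ is not scattered.

It remains to exclude the case in which $t$ and $k$ are odd and $q\equiv3\pmod4$. Take $z\in\F_{q^2}$ with $z^2=-1$. Then $z^q=-z$, so $z\in W$ and $z^\sigma=-z$. By \eqref{e:action},
\[
f(a^\sigma+za)=a-za^\sigma=-z(a^\sigma+za)\qquad\mbox{for all }a\in\Fqt.
\]
Thus $f(x)+zx$ has at least $q^t>q$ roots, and $f$ is not scattered.
\end{proof}

\section{On the scope of the argument}\label{s:semilinear}

The proof above has a form that holds in any characteristic. Let $[\bz,\bz']$ denote the determinant of $\bz,\bz'\in\Fqn^2$, and let $\N(c)=c^{(q^t-1)/(q-1)}$ be the norm of $c\in\Fqt$ over $\Fq$. Hypotheses like the two below, namely an irreducible semilinear map and a condition on a norm, are familiar from constructions of semifields and MRD-codes; see \cite{Sh2,Ko}.

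\begin{theorem}\label{t:general}
Let $q$ be any prime power, $n=2t\ge4$, and $\sigma=q^k$ with $\gcd(k,t)=1$. Let $\theta\in\Fqn\setminus\Fqt$ and $A\in\GL(2,q^t)$, and define $T\bz=A\bz^\sigma$ for $\bz\in\Fqt^2$. Assume that
\begin{itemize}
\item[$(a)$] $[\bz,T\bz]\neq0$ for any nonzero $\bz\in\Fqt^2$;
\item[$(b)$] $\N(\theta^{q^t+1}\det A)\neq1$.
\end{itemize}
Then $U=\{\bz+\theta\,T\bz\colon\bz\in\Fqt^2\}$ is a maximum scattered subspace of $\Fqn^2$.
\end{theorem}

\begin{proof}
Since $1,\theta$ is an $\Fqt$-basis of $\Fqn$, the $\Fq$-dimension of $U$ is $n$. Suppose that $\bz\neq\mathbf0$ and $\bz'$ give $\Fqn$-dependent vectors of $U$, and put $\Delta=[\bz,\bz']$. Then
\begin{equation}\label{e:general}
\Delta+\theta\bigl([\bz,T\bz']+[T\bz,\bz']\bigr)+\theta^2(\det A)\Delta^\sigma=0.
\end{equation}
As $\theta^2=(\theta+\theta^{q^t})\theta-\theta^{q^t+1}$, the first coordinate of \eqref{e:general} in the basis $1,\theta$ gives $\Delta=\theta^{q^t+1}(\det A)\Delta^\sigma$. Taking norms, $\Delta=0$ by $(b)$. So $\bz'=\lambda\bz$ with $\lambda\in\Fqt$, and \eqref{e:general} becomes $\theta(\lambda^\sigma-\lambda)[\bz,T\bz]=0$. By $(a)$, $\lambda\in\Fq$.
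\end{proof}

For instance, the extension of Theorem \ref{t:main} found by Smaldore, Zanella and Zullo \cite{SZZ} follows from this.

\begin{corollary}\label{c:szz}
Let $q$ be odd, $t\ge3$, $\sigma=q^k$ with $\gcd(k,2t)=1$, and $m\in\Fqt^*$. If $m\neq w^{\sigma+1}$ and $m\neq w^{\sigma-1}$ for all nonzero $w\in W$, then
\[
g(x)=\frac12\bigl(m(x^\sigma-x^{\sigma^{t+1}})+x^{\sigma^{t-1}}+x^{\sigma^{2t-1}}\bigr)\in\F_{q^{2t}}[x]
\]
is scattered.
\end{corollary}

\begin{proof}
Fix a nonzero $\omega\in W$. The vectors of $U_g$ are $(a^\sigma+\omega b,\ a+m\omega^\sigma b^\sigma)$, $a,b\in\Fqt$. Dividing the first coordinate by $\omega$, one obtains the subspace of Theorem \ref{t:general} with $\theta=\omega^{-1}$ and $T(b,a)=(a^\sigma,m\omega^{\sigma+1}b^\sigma)$. If $(a)$ fails, then $m=(a/(\omega b))^{\sigma+1}$ for some $a,b\in\Fqt^*$. If $(b)$ fails, then $\theta^{q^t+1}\det A=m\omega^{\sigma-1}$ has norm one, so $m=(c/\omega)^{\sigma-1}$ for some $c\in\Fqt^*$ by Hilbert's Theorem 90. Both possibilities are excluded by the assumption on $m$.
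\end{proof}

\begin{remark}
The hypotheses of Theorem \ref{t:general} can be met for any $q>2$ and $t\ge2$. Indeed, $x^{\sigma+1}-x$ vanishes at $0$ and at $1$, hence it misses some value $c\in\Fqt^*$, and then $T(x,y)=(cy^\sigma,x^\sigma-y^\sigma)$ satisfies $(a)$. Moreover, $\theta^{q^t+1}$ takes every value in $\Fqt^*$ as $\theta$ varies in $\Fqn\setminus\Fqt$, so $(b)$ holds for a suitable $\theta$. No claim is made here on whether these subspaces are equivalent to known ones.
\end{remark}

\section{The related MRD-codes}

An $\Fq$-space of endomorphisms of $\Fqn$ is an \emph{MRD-code with parameters $(n,n,q;n-1)$} if it has $q^{2n}$ elements and all the nonzero ones have rank at least $n-1$. For a scattered $f$, the space $\cC_f=\{\alpha f(x)+\beta x\colon\alpha,\beta\in\Fqn\}$ has these properties \cite{Sh}, because any pair $(\alpha,\beta)\neq(0,0)$ gives a map with at most $q$ zeros. Theorem \ref{t:main} therefore yields the codes of \cite{LZ}.

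\begin{corollary}
Under condition $(i)$ or $(ii)$ of Theorem \ref{t:main}, $\cC_{\psi^{(k)}}$ is an MRD-code with parameters $(2t,2t,q;2t-1)$.
\end{corollary}

The equivalence of these codes is a separate problem, which is not treated in this note; see \cite{LZ,LMTZ,NSZ}.

\end{document}
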